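# Growth-of-structure constraints on the dark matter particle production rate for arbitrary transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The production rate $\Gamma$ of dark matter particles is usually estimated by fitting an ansatz to the expansion history. Here it is bounded without an ansatz, using the non-equilibrium thermodynamics on which these models rest. In the Eckart and Israel–Stewart theories, with any transport coefficients, the non-adiabatic pressure of a growing overdensity is shown to be non-negative. The relativistic linear equations for dark matter and baryons then limit any rise of the creation pressure to order $(aH/k)^2$ times the dark matter density, provided matter keeps falling in at wavenumber $k$. For monotonic histories the constants are optimal to leading order. Consider the rate for which Safari, Malekolkalami and Moshafi found $\Gamma/3H_0=0.0835\pm0.0265$. Allowing a 20% loss of infall velocity at $k=0.1\,h\,{\rm Mpc}^{-1}$ gives $\Gamma/3H_0<1.6\times10^{-4}$ from $z=0.38$, and $\Gamma/3H_0<2.5\times10^{-5}$ from $z=0.17$. These are analytic bounds at a stated tolerance, not confidence limits.

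## I. Introduction

That cosmic expansion can create particles was noticed by Schrödinger [1] and established in quantum field theory by Parker [2]. Prigogine and collaborators [3] described the process macroscopically, and Calvão, Lima and Waga [4] made their description covariant. Creation then appears as a negative pressure $\Pi$.

The evolution of such a pressure is the subject of non-equilibrium thermodynamics. In Eckart's theory [5] it responds instantly to the expansion. In the causal theory of Müller, Israel and Stewart [6] it relaxes in a finite time. Zimdahl [7] applied the causal theory to particle production.

Since the rate is unknown, it is normally parametrized and fitted. Safari, Malekolkalami and Moshafi [8] worked in the second-order theory with the ansatz of Nunes and Pavón [9],

$$\Gamma=3\beta H\,[5-5\tanh(10-12a)],\tag{1}$$

and found $\beta=0.0085\pm0.0027$, or $\Gamma/3H_0=0.0835\pm0.0265$. A later background fit [10] gave $\beta=0.0031^{+0.0013}_{-0.0017}$, or $\Gamma/3H_0\simeq0.03$. That work also evolved perturbations, taking the effective sound speed to be the adiabatic one. Recent analyses with DESI data [11] again constrain chosen rates through the background.

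Perturbations are known to be far more sensitive in particular models. This was shown for the generalized Chaplygin gas by Sandvik et al. [12], and for specified Eckart viscosities in [13]. The closest work to ours is that of Piattella, Fabris and Zimdahl [14], who integrated the Israel–Stewart equations numerically for one fluid with a Chaplygin background and a constant signal speed. These results do not constrain $\Gamma$ in general. Non-adiabatic pressure can cancel the adiabatic one [15], and baryons keep clustering when the dark fluid does not [16].

Our aim is a bound that holds for all transport coefficients and all production histories, with baryons included and with no sub-horizon approximation. The new ingredient is a sign property, which forbids the cancellation while the creation pressure is rising. We derive it in Section II and obtain the bounds in Section III. They are evaluated in Section IV, and Section V contains the conclusions.

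## II. Non-equilibrium thermodynamics and gravitational particle production

We consider a flat Friedmann Universe with baryons, dark matter and $\Lambda\ge0$. The Bianchi I shear allowed in [8] decays quickly and is tightly limited by the CMB [17], so we omit it, as well as radiation. Let $\theta$ be the expansion scalar of the dark matter and $\rho\propto n$ its density. For adiabatic production,

$$\dot n+\theta n=n\Gamma,\qquad \Pi=-\frac{\Gamma}{\theta}\rho .\tag{2}$$

We assume $0\le\Gamma<3H$ and write

$$P=-\Pi\ge0,\qquad \rho_*=\rho+\Pi>0,\qquad \mu=a^3\rho_*,\qquad\gamma=4\pi G .$$

The background equations are

$$3H^2=2\gamma(\rho+\rho_b)+\Lambda,\qquad \dot H=-\gamma(\rho_*+\rho_b),\qquad\dot\rho=-3H\rho_* .\tag{3}$$

Hence $\varepsilon=-\dot H/H^2$ satisfies $0<\varepsilon\le3/2$, and

$$c_a^2\equiv\frac{\dot\Pi}{\dot\rho}=\frac{\dot P}{3H\rho_*},\qquad \dot\mu=-a^3\dot P=-3Hc_a^2\mu .\tag{4}$$

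### The sign of the non-adiabatic pressure

A function $\Gamma(a)$ does not say how production proceeds in a perturbed region. For that a local law is needed. We allow any smooth law of either of the forms

$$\Pi=\mathcal P(\rho,\theta),\qquad \mathcal P_\theta\le0,\tag{5}$$

$$\dot\Pi=\mathcal F(\rho,\Pi,\theta),\qquad B\equiv\mathcal F-\theta\mathcal F_\theta\ge0 .\tag{6}$$

Subscripts on $\mathcal P$ and $\mathcal F$ denote partial derivatives, and the dot in (6) is taken along the flow. The inequalities are needed only on the background.

Equation (5) contains all barotropic laws and Eckart's law $\Pi=-\zeta\theta$ with any $\zeta(\rho)\ge0$. The opposite sign of $\mathcal P_\theta$ would turn the Euler equation into a backward heat equation.

Equation (6) contains the full Israel–Stewart law used in [8],

$$\tau\dot\Pi+\Pi=-\zeta\theta-\tfrac12\zeta T\,\Pi\left(\frac{\tau u^\alpha}{\zeta T}\right)_{;\alpha}.\tag{7}$$

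At fixed entropy per particle, $\zeta$, $\tau$ and $T$ are functions of $\rho$. Since $\dot\rho=-\theta\rho_*$, the right side of (7) is proportional to $\theta$, and so

$$B=-\Pi/\tau .$$

This is non-negative whenever $\Gamma\ge0$ and $\tau>0$, whatever the three functions are. The same holds for the truncated law, even if $\zeta$ and $\tau$ also depend on $\Pi$.

Now introduce the gauge-invariant perturbations of $\Pi$ and of $-\theta$ on surfaces of constant $\rho$,

$$Y=\delta\Pi-c_a^2\,\delta\rho,\qquad \xi=-\delta\theta+\frac{\dot\theta}{\dot\rho}\,\delta\rho .\tag{8}$$

The law (5) gives $Y=-\mathcal P_\theta\,\xi$. For the law (6) we use $\rho$ as the clock on each flow line, so that $d\Pi/d\rho=-\mathcal F/(\theta\rho_*)$. Linearizing at fixed $\rho$ and multiplying by $\dot\rho$ gives

$$\dot Y=\kappa Y+\frac B\theta\,\xi,\qquad\kappa=\mathcal F_\Pi-\frac{\mathcal F}{\rho_*}.\tag{9}$$

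The sign of $\kappa$ does not matter. In both cases, if $Y(t_i)\ge0$ at the initial time, then

$$\xi\ge0\ \text{ on }[t_i,t]\quad\Longrightarrow\quad Y\ge0\ \text{ on }[t_i,t].\tag{10}$$

Physically, a region that reaches a given density more slowly has had more time to relax its negative pressure. The bounds below hold for any law with property (10).

### Linear perturbations

We take $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2$, with velocity potentials $v$ for dark matter and $v_b$ for baryons ($u_j=\partial_jv$). Define

$$m=a^3(\delta\rho-3H\rho_*v),\qquad U=c_a^2\frac m\mu+\frac Y{\rho_*},\qquad s=v_b-v,\qquad\sigma=\frac{\delta\rho_b}{\rho_b}-\frac{\delta\rho}{\rho_*}.\tag{11}$$

Here $m$ is the comoving mass perturbation, and $\rho_*U$ is the pressure perturbation in the rest frame of the dark matter. The standard equations [18] for wavenumber $k$ are

$$\dot v=-\Phi-U,\qquad\dot v_b=-\Phi,\qquad\dot\Phi+H\Phi=-\gamma(\rho_*v+\rho_bv_b),\tag{12}$$

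$$\frac d{dt}\frac{\delta\rho}{\rho_*}=\frac{k^2v}{a^2}+3\dot\Phi-\frac{3HY}{\rho_*},\qquad\frac d{dt}\frac{\delta\rho_b}{\rho_b}=\frac{k^2v_b}{a^2}+3\dot\Phi,\tag{13}$$

$$-\frac{k^2\Phi}{a^2}=\gamma\left[\delta\rho+\delta\rho_b-3H(\rho_*v+\rho_bv_b)\right].\tag{14}$$

Equations (4), (12) and (13) give

$$\dot s=U,\qquad\dot\sigma=\frac{k^2s}{a^2}+\frac{3HY}{\rho_*},\qquad\dot m=\mu\left(\frac{k^2v}{a^2}-3\gamma\rho_bs\right).\tag{15}$$

We insert $\delta\theta=-3(\dot\Phi+H\Phi)-k^2v/a^2$ in (8). Using first (15) and then (14), we obtain two expressions for $\xi$,

$$\xi=\frac H\mu\frac d{dt}\frac mH=\frac{k^2R}{a^2H},\qquad R\equiv Hv-\Phi-\frac{\gamma\rho_ba^2}{k^2}\,\sigma .\tag{16}$$

Equation (12) implies $d(Hv-\Phi)/dt=-HU+\gamma\rho_bs$. The term in $s$ cancels in $\dot R$, which leaves

$$\dot R=-HU+\frac{\gamma\rho_ba^2H}{k^2}\left(\sigma-\frac{3Y}{\rho_*}\right).\tag{17}$$

**Initial conditions.** At a time $t_i$ in the matter era, the perturbations are in the adiabatic growing mode of cold dark matter. Thus $s=\sigma=0$, and we normalize $R=1$. We take $Y(t_i)\ge0$, which includes the usual choice $Y(t_i)=0$. For $t<t_i$ the solution is continued with constant $\Pi$ and $U=0$, which is the $\Lambda$CDM growing mode. We write

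$$\lambda=\left.\frac{3\gamma\rho_ba^2}{k^2}\right|_{t_i}=\frac92\,\Omega_{b0}(1+z_i)\frac{H_0^2}{k^2}.$$

This is the largest value of $3\gamma\rho_ba^2/k^2$ for $t\ge t_i$.

**The standard velocity.** Define

$$I=\int_0^ta\,dt',\qquad\bar v=\frac Ia,\qquad\chi=H\bar v,\qquad D=H\int_0^t\frac{dt'}{(aH)^2},\tag{18}$$

where $D$ is Heath's growth function [19]. Equation (12) gives $d(\dot v_b+Hv_b)/dt=-\gamma\rho_*s$, with $\dot v_b+Hv_b=1$ at $t_i$. Integrating twice and using $\dot s=U$, we find

$$\bar v-v=\int_{t_i}^t\mathcal A(t',t)\,U(t')\,dt',\qquad\bar v-v_b=\int_{t_i}^t[\mathcal A(t',t)-1]\,U(t')\,dt',\tag{19}$$

$$\mathcal A(t',t)=1+\frac\gamma{a(t)}\int_{t'}^t[I(t)-I(t'')]\,\rho_*(t'')\,dt''\ \ge1 .\tag{20}$$

So $\bar v$ is the velocity in the absence of pressure forces, on the same background. The ratio $v/\bar v$ is the ratio of $f\sigma_8$ at wavenumber $k$ to its standard value, if galaxies move with the dark matter.

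We shall need the inequalities

$$\frac25\le\chi<1,\qquad0<\frac{\dot{\bar v}}{\bar v}\le\frac32H,\qquad E\equiv\frac\chi{(aH)^2}\le\min\left\{D,\ \int_0^t\frac{\bar v}{a^2}dt'\right\}.\tag{21}$$

The first follows from $\dot\chi=H[1-(1+\varepsilon)\chi]$, $\chi(0)=2/5$ and $0<\varepsilon\le3/2$. The second follows from $\dot{\bar v}=1-\chi$. The third follows by integrating

$$\frac d{dt}\frac EH=\frac{1-(3-2\varepsilon)\chi}{(aH)^2}\le\frac1{(aH)^2},\qquad\dot E=\frac{1-(3-\varepsilon)\chi}{a^2H}\le\frac{\bar v}{a^2}.$$

## III. Cosmological constraints

### A. Rising creation pressure

Suppose that $\dot P\ge0$ on $[t_i,t_f]$, as happens while production switches on. Then $c_a^2\ge0$ and $\mu$ does not increase. Put

$$f_c=\left.\frac{\rho_*}{\rho_*+\rho_b}\right|_{t_f},\quad f=\frac{f_c}{1+\lambda},\quad W(t)=(1+\lambda)\int_{t_i}^tHU\,dt',\quad J(t)=\frac{k^2}3\int_{t_i}^t\frac{D\,dP}{\rho_*}.$$

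We say that a mode *stalls* when $R$ reaches zero, that is, when $m/H$ stops growing. Consider any interval $[t_i,t]$ on which $R\ge0$.

By (10) and (16), $Y\ge0$ and $m\ge0$ on this interval. Hence $0\le Y/\rho_*\le U$, and (15) gives $s\ge0$ and $\sigma\ge0$. Equation (17) then gives $\dot R\ge-\dot W$, so

$$R\ge1-W .\tag{22}$$

By (16), $m/H=k^2\int_0^t\mu R\,(aH)^{-2}dt'$. Since $\mu$ does not increase and $W$ does not decrease,

$$m/\mu\ge k^2D\,(1-W).\tag{23}$$

This is trivially true if $W>1$. It follows that $\dot W\ge Hc_a^2m/\mu\ge\dot J(1-W)$, and therefore

$$W\ge1-e^{-J}.\tag{24}$$

It remains to relate $W$ to the velocity. In (20) we have $\gamma\rho_*\ge-f_c\dot H$. Integration by parts gives

$$\frac1{a(t)}\int_{t'}^t[I(t)-I]\,(-dH)=H(t')\bar v(t)+\frac{a(t')}{a(t)}[1-\chi(t')]-1 .\tag{25}$$

Thus $\mathcal A(t',t)\ge f_cH(t')\bar v(t)$, and (19) yields

$$1-v/\bar v\ge fW .\tag{26}$$

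At a first stall, (22) gives $W\ge1$. Together with (24) and (26), this proves the following.

**Result 1.** *Let $\dot P\ge0$ on $[t_i,t_f]$. For every law (5) or (6) and every $k$, either the mode stalls, and $v\le(1-f)\bar v$ at that moment, or*

$$\left.\frac v{\bar v}\right|_{t_f}\le1-f\left(1-e^{-J(t_f)}\right),\qquad J(t_f)\ge\frac2{15}\int_{t_i}^{t_f}\left(\frac k{aH}\right)^2\frac{dP}{\rho_*}.\tag{27}$$

The lower bound on $J$ uses (21).

Now suppose that the mode does not stall and that $v\ge(1-\eta)\bar v$ at $t_f$, with $\eta<f$. Then (27) gives

$$\boxed{\ \int_{t_i}^{t_f}\left(\frac k{aH}\right)^2\frac{dP}{\rho_*}\le\frac{15}2\ln\frac f{f-\eta}\ }\tag{28}$$

Also $W\le\eta/f$ by (26). Inserting $U\ge c_a^2m/\mu$ and (23) in (19) gives

$$\frac{k^2}3\int_{t_i}^{t_f}\frac{\mathcal A(t,t_f)\,D}{H\,\bar v(t_f)}\frac{dP}{\rho_*}\le\frac{\eta f}{f-\eta}.\tag{29}$$

Here $\mathcal A\ge1$, and (21) gives $D\ge\bar v/(a^2H)$ and $\bar v/\bar v(t_f)\ge(a/a_f)^{3/2}$. We obtain a form suited to recent production,

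$$\boxed{\ \int_{t_i}^{t_f}\left(\frac a{a_f}\right)^{3/2}\left(\frac k{aH}\right)^2\frac{dP}{\rho_*}\le\frac{3\eta f}{f-\eta}\ }\tag{30}$$

Neither (28) nor (30) contains $\zeta$, $\tau$ or an ansatz for $\Gamma$.

Stalling can be excluded in either of two ways.

1. By Result 1, it is enough that $v/\bar v$ has never dropped to $1-f\simeq0.2$.
2. It is also enough that $v\ge(1-\eta)\bar v$ at $t_f$ on a band of wavenumbers in which one mode has not stalled. Indeed, the solution depends continuously on $k$, so the non-stalling modes form an open subset of the band. By (22) and (26) they obey $R\ge1-\eta/f>0$, so this subset is also closed.

The baryons are affected as well, after a delay. For $t=t_f$, the expression (25) equals $H(t')\bar v(t_f)L(t')$, where

$$L=1-\frac I{I_f}-\frac{a_f-a}{HI_f},\qquad\dot L=-\frac{(a_f-a)\,\varepsilon}{I_f}\le0,\qquad L(t_f)=0 .$$

For a mode that does not stall, (19) and (24) therefore give $(1-v_b/\bar v)_{t_f}\ge fL(t)(1-e^{-J(t)})$ for every $t\le t_f$.

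### B. Arbitrary production history

We now allow $\dot P$ to change sign freely. In exchange we assume that, at a single wavenumber,

$$|v/\bar v-1|\le\eta\quad\text{on }[t_i,t_f],\qquad A\equiv1-\eta-2\eta\lambda>0 .\tag{31}$$

We first bound the baryon velocity. From (12),

$$\frac d{dt}(a\dot v_b)=\gamma a(\rho_*v+\rho_bv_b),$$

and the same equation holds with $v$ and $v_b$ both replaced by $\bar v$. The functions $y_\pm=\eta\bar v\pm(v_b-\bar v)$ therefore satisfy $d(a\dot y_\pm)/dt\ge\gamma a\rho_by_\pm$. They start with positive values and slopes, so they remain positive. Hence $|s|\le2\eta\bar v$.

Equation (15) now gives $\dot m\ge A\mu k^2\bar v/a^2>0$. Thus $u=m/H$ is increasing, $\xi>0$, and $Y\ge0$ by (10). Fix $t_i\le t_1\le t_2\le t_f$, and let $\mu_{\min}$ be the minimum of $\mu$ up to $t_2$. By (21),

$$u\ge A\,\mu_{\min}\,k^2\,\bar v/(aH)^2 .\tag{32}$$

With (4), the inequality $\dot s=U\ge c_a^2m/\mu$ reads

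$$\frac d{dt}\frac1\mu\le\frac{3\dot s}u .$$

Write $s=2\eta\bar v-\omega$, so that $0\le\omega\le4\eta\bar v$. Because $u$ increases, integration by parts gives $-\int_{t_1}^{t_2}(\dot\omega/u)\,dt\le\omega(t_1)/u(t_1)$. Therefore

$$\frac1{\mu(t_2)}-\frac1{\mu(t_1)}\le\frac{3\omega(t_1)}{u(t_1)}+6\eta\int_{t_1}^{t_2}\frac{\dot{\bar v}}u\,dt .$$

Using (21) and (32) on the right gives the second result.

**Result 2.** *Under (31), for every law (5) or (6) and every production history,*

$$\frac1{\mu(t_2)}-\frac1{\mu(t_1)}\le\frac b{\mu_{\min}},\qquad b=\frac{6\eta}{Ak^2}\left[\nu\,(a_1H_1)^2+\frac32\int_{a_1}^{a_2}(aH)^2\,d\ln a\right].\tag{33}$$

*Here $\nu=2$ in general, and $\nu=1$ if $t_1=t_i$, where $\omega=2\eta\bar v$.*

Suppose that production begins at $t_i$, so that $P(t_i)=0$, and take $t_1=t_i$ and $t_2=t$. Applying (33) at the time where $\mu$ is smallest gives $\mu\ge(1-b)\mu_i$ on $[t_i,t]$. Integrating $dP=-a^{-3}d\mu$ by parts,

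$$P(t)=\frac{\mu_i-\mu(t)}{a^3}+\int_{t_i}^t(\mu_i-\mu)\,d(-a^{-3})\le b\,\rho(t_i).$$

The comoving particle number $N\propto a^3\rho$ obeys $d(a^3\rho)/dt=3Ha^3P\ge0$. Consequently

$$\boxed{\ \frac\Gamma{3H}\le b\left(\frac{1+z_i}{1+z}\right)^3,\qquad\frac{N-N_i}{N_i}\le b\left[\left(\frac{1+z_i}{1+z}\right)^3-1\right]\ }\tag{34}$$

### C. Optimality

The constants in Section III A cannot be improved to leading order in $\eta$. Take any rising history, scale $P$ by a small factor, and realize it with a barotropic law, for which $Y=0$. To first order $U=k^2c_a^2D$, so by (19) equality holds in (29).

If the rise takes place in the matter era long before $t_f$, then $\mathcal A/\bar v(t_f)\to f_cH$ and $D\to2/[5(aH)^2]$. For small $\lambda$ the coefficient $15/2$ in (28) is then attained as well.

The one-sided character of the bounds is also unavoidable. Take any smooth history with $P>0$ and $\dot P<0$, and consider the law

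$$\tau(\rho)\,\dot\Pi+\Pi=-\tau(\rho)\,(\rho+\Pi)\,C(\rho,\Pi)\,\theta,\qquad0<C<1 .$$

It is causal, with squared signal speed $C$ [20]. Let $C$ equal a constant $c^2$ on the background. The history is reproduced by choosing

$$\frac1\tau=\frac{3H\rho_*c^2-\dot P}{P}>0 .$$

A solution with $U=0$ has $v=v_b=\bar v$ and requires $Y=-c_a^2m/a^3$, which is positive. Both this $Y$ and the corresponding $\xi$ are proportional to $k^2$. Equation (9) therefore holds for all $k$ at once if $\kappa=(\dot Y-B\xi/\theta)/Y$.

The coefficient $\kappa$ contains the term $-\rho_*\theta\,\partial C/\partial\Pi$, which is still free, so this value can be arranged. With the matching initial value of $Y$, the velocities are exactly standard on all scales.

Thus a falling creation pressure can be hidden by a suitable causal law. A rising one cannot, because $b\to0$ in (33) as $k\to\infty$. The borderline case of constant $P$ is the known equivalence between creation and $\Lambda$ [21].

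## IV. Numerical results

The numbers below are direct evaluations of the inequalities. We use $(aH/H_0)^2=0.31/a+0.69a^2$, $f=0.8$ and $k=0.1\,h\,{\rm Mpc}^{-1}$. Then $(H_0/k)^2=1.113\times10^{-5}$, and $\lambda<10^{-4}$ for $z_i\le10$.

We adopt the tolerance $\eta=0.2$. Redshift-space distortions give $f\sigma_8=0.497\pm0.045$ at $z=0.38$ [22] and $0.51\pm0.06$ at $z=0.17$ [23]. The $\Lambda$CDM values are about $0.48$ and $0.46$, so a 20% deficit would lie more than two standard deviations below each measurement. These measurements assume scale-independent growth, and our tolerance should not be read as a confidence level.

**The rate (1).** Let $g=\Gamma/3H$ and

$$q=\frac{d\ln g}{d\ln a}=12a\,[1-\tanh(12a-10)] .$$

The function $q(a)$ is log-concave, so its minimum on an interval lies at an endpoint. It exceeds 3 for $1/7\le a\le0.9$. Since $d\ln P/d\ln a\ge q-3$, the creation pressure rises throughout this range. We start at $z_i=6$, where $g<10^{-6}\beta$, and assume that the mode does not stall.

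With $w=(a/a_f)^{3/2}$ and $\rho_*\le\rho$,

$$w\,\frac{dP}{\rho_*}\ge wg\,(q-3)\,d\ln a=\frac{q-3}{q+3/2}\,d(wg).$$

We keep only the range $0.5\le a\le a_f$ in (30), whose right side equals $0.8$. At the lower end $g=0.0034\beta$, and today $\Gamma/3H_0=9.82\beta$. The resulting limits are in Table I.

**Table I.** Limits on the rate (1).

| $z_f$ | $g(a_f)/\beta$ | $q\ge$ | $(aH/H_0)^2\le$ | Left side of (30) $\ge$ | $\beta<$ | $\Gamma/3H_0<$ |
|---|---|---|---|---|---|---|
| 0.38 | 0.686 | 11.9 | 0.80 | $0.56\,\beta k^2/H_0^2$ | $1.6\times10^{-5}$ | $1.6\times10^{-4}$ |
| 0.17 | 6.25 | 7.6 | 0.87 | $3.6\,\beta k^2/H_0^2$ | $2.5\times10^{-6}$ | $2.5\times10^{-5}$ |

The two limits lie about 500 and 3000 times below the value of [8], and about 200 and 1200 times below that of [10]. They scale as $k^{-2}$. Relaxing the tolerance to $\eta=0.5$ weakens them by a factor of five.

For the best fits themselves the conclusion hardly depends on $\eta$. At $z=0.38$ one has $J>50$ for $\beta=0.0085$ and $J>20$ for $\beta=0.0031$. By Result 1, the infall velocity must by then have dropped to about one fifth of its standard value, whatever the transport coefficients.

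**Arbitrary rates.** Table II evaluates (34) at $z=0$, where it is weakest. The limits therefore apply at every epoch up to which (31) holds.

**Table II.** Limits on any production history that begins at $z_i$.

| $z_i$ | $b\le$ | $\Gamma/3H\le$ | $(N-N_i)/N_i\le$ |
|---|---|---|---|
| 0.5 | $2.2\times10^{-5}$ | $7.3\times10^{-5}$ | $5.2\times10^{-5}$ |
| 1 | $2.8\times10^{-5}$ | $2.2\times10^{-4}$ | $2.0\times10^{-4}$ |
| 2 | $4.1\times10^{-5}$ | $1.1\times10^{-3}$ | $1.1\times10^{-3}$ |

**Phantom behavior.** An observer who assumes conserved dark matter infers a dark energy $X$ with

$$\rho_X+p_X=\frac{\mu-\mu_{\rm early}}{a^3}.$$

A phantom phase therefore requires $\mu$ to fall, and $dP/\rho_*=-d\ln\mu$ is exactly the quantity bounded in (28).

Consider the DESI DR2 fit $w_0=-0.752$, $w_a=-0.86$, $\Omega_m=0.319$ [24]. For it, $-p_X$ rises monotonically down to $z=1$. At that redshift $\rho_X+p_X\simeq-0.126$ in units of today's critical density, against a dark matter density of $2.15$. So $\mu$ has fallen by about 6%, almost entirely after $z=10$.

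In this range $(aH/H_0)^2<3.6$. The left side of (28) then exceeds $10^3$, while the right side is $2.2$. No law (5) or (6) can produce this phantom phase and keep the infall of dark matter near its standard value.

## V. Conclusions

We have bounded dark matter production without choosing a form for the rate or for the transport coefficients. Our findings are the following.

∗ In the Israel–Stewart theory with $\Gamma\ge0$, and in every instantaneous law with non-negative viscosity, the non-adiabatic pressure of a growing overdensity is non-negative. It cannot cancel the pressure gradient caused by the onset of production.

∗ A rising creation pressure obeys (28)–(30). The constants in (28) and (29) are optimal to leading order. An arbitrary history obeys (33), and also (34) if production begins at $t_i$.

∗ For the rate (1), a 20% tolerance on the infall velocity replaces $\Gamma/3H_0=0.0835\pm0.0265$ by $\Gamma/3H_0<1.6\times10^{-4}$ using $z=0.38$, or $\Gamma/3H_0<2.5\times10^{-5}$ using $z=0.17$.

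∗ The phantom phase of the DESI fit cannot be attributed to dark matter creation, or to bulk viscosity, governed by these laws.

∗ The bounds hold in linear theory and for local laws. They do not cover models in which the rest-frame pressure perturbation is set to zero by prescription [15], or in which $\Gamma$ is driven by another field. They do not limit a constant or falling creation pressure, and Section III C shows that no bound of this kind can. Converting the tolerance $\eta$ into a confidence level requires a scale-dependent likelihood analysis, which has not been carried out here.
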